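\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}

\begin{document}
\title[R\'enyi CLT for dependent lattice variables]{Central limit theorem in
R\'enyi divergence for dependent lattice random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the central limit theorem in
R\'enyi divergence of every order $1<\alpha\le\infty$ for integer-valued
statistics of dependent variables whose variance grows linearly. No mixing,
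stationarity or weak coupling is assumed. The results apply to Markov chains,
to Gibbs measures with many-body interactions of infinite range, and to
mean-field models and spin glasses, at any temperature. Up to a bounded error,
the divergence is given by a weighted $L^\alpha$ norm of the Laplace transform.
For finite $\alpha$ it tends to zero exactly when the Laplace transform
converges in that norm. For $\alpha=\infty$ the criterion is an infinite
hierarchy of differential inequalities. Its first levels yield the sub-Gaussian
and curvature conditions known for i.i.d.\ sums, and no finite part of it
suffices.

As applications, we compute from the pressure the critical order at which
convergence breaks down, and we prove the theorem of infinite order for the
Ising ferromagnet at all temperatures above the critical one. The main tool is
a reverse Newton inequality, which replaces Fourier inversion.
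\end{abstract}
\maketitle
\tableofcontents

\part{Introduction and preliminary tools}

\section{Introduction}

\subsection{Background}
Let $F=F_n$ be integer-valued, with mean $m$ and variance $\sigma^2$. Put
\[
S_n=\frac{F-m}{\sigma},\qquad x_k=\frac{k-m}{\sigma},\qquad
p_k=\mathbb P(F=k),\qquad q_k=\frac{\varphi(x_k)}{\sigma},
\]
where $\varphi$ is the standard Gaussian density. The quantized Gaussian $Z_n$
takes the value $x_k$ with probability $q_k/Q$, where $Q=\sum_kq_k$. We study
\[
D_\alpha(S_n\|Z_n)=\frac1{\alpha-1}\log\sum_{k\in\Z}
\frac{p_k^\alpha}{(q_k/Q)^{\alpha-1}},\qquad
D_\infty(S_n\|Z_n)=\log\sup_{k\in\Z}\frac{p_k}{q_k/Q}.
\]
The limit $\alpha=1$ is the relative entropy. For $\alpha>1$ the divergence also
sees large deviations. In particular, $D_\infty\to0$ says that
$p_k\le(1+o(1))q_k$ for all $k$ simultaneously.

Sums of i.i.d.\ variables are well understood. The entropic central limit
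theorem (CLT) is due to Barron \cite{Bar}; see \cite{GK} for the lattice case.
For summands with a density, convergence was characterized by Bobkov,
Chistyakov and G\"otze \cite{BCG} when $1<\alpha<\infty$, and by Bobkov and
G\"otze \cite{BG} when $\alpha=\infty$. Fu and Li \cite{FL} recently did the
same for lattice summands. These characterizations use throughout that the
Laplace transform of the sum is an $n$-th power.

Less is known under dependence. There are entropic theorems under mixing or
association hypotheses \cite{CS,J1,J2}. For Gibbs measures, a line of work
begun by Dobrushin and Tirozzi \cite{DT,CCT,PS,EFMN} derives the local limit
theorem from the weak one. We know of no characterization of convergence of any
order $\alpha>1$ beyond i.i.d.\ sums. This paper gives one for every such order.

\subsection{Main results}
Let $n$ run through an infinite set of positive integers. For each $n$, let
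$\Omega=\Omega_0\times\Omega_1\times\dots\times\Omega_n$ be a product of
countable sets, where each of $\Omega_1,\dots,\Omega_n$ has two marked elements
called $0$ and $1$. Let $\mu$ be a probability measure charging every point of
$\Omega$, and let $F:\Omega\to\Z$ have all exponential moments. The tilted
measure is $\mu_t=e^{tF}\mu/\E e^{tF}$.

For $1\le i\le n$, let $\omega^{i,a}$ be the configuration $\omega$ with its
$i$-th coordinate set to $a$. Let $\mu_{t,i}(a|\omega)$ be the
$\mu_t$-probability that this coordinate equals $a$, given that all the others
agree with $\omega$. Finally, put
\[
\pi_i(\omega)=\frac{\mu(\omega^{i,1})}{\mu(\omega^{i,0})+\mu(\omega^{i,1})}.
\]

\begin{defn}\label{def:reg}
The sequence of systems $(\mu,F)$ is \emph{regular} if the following hold for
all $\omega$, with constants independent of $n$ and $\omega$.
\begin{itemize}
\item[(R1)] $F(\omega^{i,1})=F(\omega^{i,0})+1$ for $1\le i\le n$.
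\item[(R2)] For each $T$ there is $K_T$ such that, for $|t|\le T$ and
$a\in\{0,1\}$,
\[
\sum_{i=1}^n\log\frac1{\mu_{t,i}(a|\omega)}\le K_Tn.
\]
\item[(R3)] For every $B\subset\{1,\dots,n\}$,
\[
\sum_{i=1}^n\Big|\sum_{j\in B}
\big(\pi_j(\omega^{i,1})-\pi_j(\omega^{i,0})\big)\Big|\le Kn.
\]
\item[(R4)] $\sigma^2\le Kn$.
\end{itemize}
\end{defn}

A coordinate may stand for a whole block of variables, so (R1) plays the role
of the assumption that the span is one. Conditions (R2) and (R3) say that the
average site has bounded energy and bounded influence. The constants may be
arbitrarily large, so these two conditions do not restrict the temperature.
They are verified for the usual models in Section \ref{sec:prelim}.

For $1<\alpha\le\infty$ let $\beta=\alpha/(\alpha-1)$, with $\beta=1$ when
$\alpha=\infty$, and set
\[
L_n(t)=\E e^{tS_n},\qquad \psi_n(t)=L_n(t)e^{-\beta t^2/2}.
\]
We impose one condition on the extreme tails: for some $R$ independent of $n$,
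\begin{equation}\tag{T$_\alpha$}
\big\|\psi_n\mathbf 1_{\{|t|>R\sigma\}}\big\|_{\alpha}=o(1/\sigma).
\end{equation}
It holds automatically, for every $\alpha$, when $|F-m|\le Kn$
(Remark \ref{rmk:T}).

\begin{thm}\label{thm:finite}
Consider a regular sequence satisfying \textup{(T$_\alpha$)}.
\begin{enumerate}
\item If $1<\alpha\le\infty$, then
$D_\alpha(S_n\|Z_n)=\beta\log\|\psi_n\|_\alpha+O(1)$.
\item If $1<\alpha<\infty$, then $D_\alpha(S_n\|Z_n)\to0$ if and only if
\begin{equation}\label{eq:crit}
\int_\R\big|L_n(t)-e^{t^2/2}\big|^\alpha e^{-\alpha\beta t^2/2}\,dt\to0.
\end{equation}
\end{enumerate}
\end{thm}

For a Gibbs measure, the R\'enyi CLT is therefore decided by the partition
function at real external fields alone.

For the infinite order, write $A_n(t)=t^2/2-\log L_n(t)$. Given an integer
$d\ge0$, consider the condition that every real polynomial $P$ of degree at
most $d$ satisfies
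\begin{equation}\tag{P$_d$}
\limsup_{n\to\infty}\ \sup_{t\in\R}\
e^{-t^2/2}\,\E\big[P(S_n-t)^2e^{tS_n}\big]\le\int_\R P^2\varphi.
\end{equation}
By \eqref{eq:gen} below, the expression under the supremum is a fixed linear
combination of $e^{-A_n(t)}$ and its first $2d$ derivatives.

\begin{thm}\label{thm:inf}
Consider a regular sequence satisfying \textup{(T$_\infty$)}.
\begin{enumerate}
\item $D_\infty(S_n\|Z_n)\to0$ if and only if \textup{(P$_d$)} holds for every
$d$.
\item Among the following conditions, \textup{(SG)} and \textup{(C$_0$)} are
necessary for this convergence, while \textup{(SG)} and \textup{(C$_1$)}
together are sufficient:
\begin{gather}
\liminf_{n\to\infty}\ \inf_{t\in\R}A_n(t)\ge0,\tag{SG}\\
A_n(t_n)=o(1)\ \Longrightarrow\ \limsup A_n''(t_n)\le0,\tag{C$_0$}\\
A_n(t_n)=O(1)\ \Longrightarrow\ \limsup A_n''(t_n)\le0.\tag{C$_1$}
\end{gather}
The implications are required for all $(t_n)$, along all subsequences.
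\end{enumerate}
\end{thm}

For i.i.d.\ sums $A_n(t)=nA(t/\sqrt n)$, and under (SG) both (C$_0$) and (C$_1$)
reduce to the curvature condition of \cite{BG,FL}. Under dependence the
hierarchy does not collapse in this way.

\begin{thm}\label{thm:obs}
For every $d$ there is a regular sequence on $\{0,1\}^n$, with
$F=\sum_i\omega_i$, such that \textup{(P$_d$)} holds and
$D_\alpha(S_n\|Z_n)\to0$ for all finite $\alpha$, but $D_\infty(S_n\|Z_n)$ has a
positive limit.
\end{thm}

When a thermodynamic limit exists, the criterion becomes an inequality for the
pressure.

\begin{thm}\label{thm:pressure}
Consider a regular sequence with $|F-m|\le Kn$ such that
\[
\frac{\sigma^2}{n}\to\chi,\qquad
\frac1n\log\E e^{u(F-m)}\to\Lambda(u)\quad\text{for all }u\in\R.
\]
\begin{enumerate}
\item For $1<\alpha\le\infty$,
$\ \frac1nD_\alpha(S_n\|Z_n)\to\beta\max_u\big(\Lambda(u)-\beta\chi u^2/2\big)$.
\item Let $1<\alpha<\infty$, and suppose that $\E e^{zF}$ has no zeros in a disc
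$|z|<\delta$ independent of $n$. Then $D_\alpha(S_n\|Z_n)\to0$ provided that
\begin{equation}\label{eq:pressure}
\Lambda(u)<\beta\chi u^2/2\quad\text{for all }u\ne0.
\end{equation}
\item Let $1<\alpha<\infty$. If $\sigma^2=n\chi+O(1)$ and
$\log\E e^{u(F-m)}=n\Lambda(u)+O(1)$ for each $u$, then \eqref{eq:pressure} is
necessary for $D_\alpha(S_n\|Z_n)\to0$.
\end{enumerate}
\end{thm}

Under the zero-free hypothesis there is thus a critical order
\[
\alpha_*=\frac{\beta_*}{\beta_*-1}\in(1,\infty],\qquad
\beta_*=\sup_{u\ne0}\frac{2\Lambda(u)}{\chi u^2}.
\]
Below it the divergence tends to zero, and above it the divergence grows
linearly in $n$.

For systems with the Lee--Yang property, the strongest form of the CLT is
equivalent to the weakest.

\begin{thm}\label{thm:LY}
Consider a regular sequence with $|F-m|\le Kn$, and suppose that all zeros of
$\E e^{zF}$ are purely imaginary. The following are equivalent:
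\textup{(a)} $S_n$ converges weakly to the standard Gaussian law;
\textup{(b)} $\E S_n^4\to3$;
\textup{(c)} $D_\infty(S_n\|Z_n)\to0$.
\end{thm}

\begin{coro}\label{cor:models}
Let $\mu(s)\propto\exp(\sum_{i<j}J_{ij}s_is_j)$ on $\{-1,1\}^n$, and let $F$
count the positive spins.
\begin{enumerate}
\item If $J_{ij}\ge0$, $\sum_{i<j}J_{ij}\le Kn$ and
$\max_i\sum_j\E s_is_j\le K$, then $D_\infty(S_n\|Z_n)\to0$. This holds for
translation-invariant Ising ferromagnets with summable couplings and free
boundary conditions, in every dimension and at every temperature above the
critical one.
\item In the Sherrington--Kirkpatrick model $J_{ij}=b\,g_{ij}/\sqrt n$, with
independent standard Gaussian $g_{ij}$ and $0\le b<1$, we have
$D_\alpha(S_n\|Z_n)\to0$ in probability for every finite $\alpha$.
\end{enumerate}
\end{coro}

\begin{rmk}
Two regimes are not treated. Condition (R4) excludes critical points with
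divergent susceptibility. Condition (T$_\infty$) excludes unbounded summands
whose Gaussian deficit approaches zero at infinity, which is where the uniform
separation condition of \cite{FL} is needed. We also obtain no Edgeworth
expansions.
\end{rmk}

\subsection{Proof strategies}
Switching a coordinate between $0$ and $1$ moves $F$ by one. Given $F=k$, the
ratios $p_{k+1}/p_k$ and $p_{k-1}/p_k$ are essentially at least the averages of
$U/V$ and $V/U$, where $U$ and $V$ are the total rates of upward and downward
switches. The Cauchy--Schwarz inequality then shows that $(p_k)$ is log-convex
up to an error of order $1/n$. No concentration of $U$ or $V$ is needed, and
the inequality is invariant under exponential tilting. Hence all the tilted
laws are Lipschitz on the scale $\sqrt n$, even when a tilt drives the system
through a phase transition.

For finite $\alpha$, this lets us compare the weighted mass function with
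$\psi_n$ in both directions. For $\alpha=\infty$, we center the ratio $p_k/q_k$
at a point where it is large and extract a continuous limit. The conditions
(P$_d$) force this limit to be at most one.

\subsection{Comparison with related works}
The Weierstrass transform was brought into this subject in \cite{BCG}. Bounding
the density ratio by the maximum of a tilted density is a device from
\cite{BG}. Both ideas are used in Section \ref{sec:tail}. In \cite{BCG,BG,FL}
the necessary smoothness comes from convolution, which is not available here.

The use of a reversible chain with steps $\pm1$ to prove smoothness is due to
R\"ollin and Ross \cite{RR}. Their bounds involve the variances of the jump
rates, which need not be small under tilting. Proposition \ref{prop:newton}
avoids these variances. The local theorems of \cite{DT,CCT,PS,EFMN} concern
finite-range or summable pair potentials and have an additive error, so they
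do not control $D_\alpha$ for $\alpha>1$. The product representation in the
proof of Theorem \ref{thm:LY}, and the sub-Gaussian bound it gives, are
Newman's \cite{New}. The i.i.d.\ analogue of that theorem for densities is in
\cite{BG}.

\subsection{Notations}
The norm $\|\cdot\|_\alpha$ is that of $L^\alpha(\R)$. Positive constants
$c,C$ may depend on $\alpha$, on $T$ and on the constants in the hypotheses,
but not on $n$. Estimates are asserted for large $n$. We abbreviate
$D_\alpha(S_n\|Z_n)$ to $D_\alpha$ and write $r_k=p_k/q_k$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Two elementary facts}
For an integrable $C^1$ function $g$ and any $t\in\R$,
\begin{equation}\label{eq:riemann}
\Big|\frac1\sigma\sum_kg(x_k-t)-\int g\Big|\le\frac1\sigma\int|g'|.
\end{equation}
In particular $Q=1+O(1/\sigma)$. We use dominated convergence in the following
form. If $\alpha<\infty$, $g_n\to g$ pointwise, $|g_n|\le G_n$, and $G_n$
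converges in $L^\alpha$, then $g_n\to g$ in $L^\alpha$.

\subsection{Examples of regular systems}
\begin{lem}\label{lem:ex}
Conditions \textup{(R2)} and \textup{(R3)} hold in each of the following cases.
\begin{enumerate}
\item[(a)] For $i\ge1$, we have $|\Omega_i|\le K$, and changing $\omega_i$
changes $F$ by at most $K$. Moreover $\mu\propto\exp(\sum_A\Phi_A)$, where
$\Phi_A$ depends only on the coordinates in $A$ and
$\sum_A|A\setminus\{0\}|^2\sup|\Phi_A|\le Kn$.
\item[(b)] $\Omega=\{0,1\}^n$, $F=\sum_i\omega_i$, and
$\mu\propto\exp(\frac12\langle s,Js\rangle+\langle h,s\rangle)$ with
$s_i=2\omega_i-1$. Here $J$ is symmetric with zero diagonal,
$\|J\|_{\rm op}\le K$, and $\sum_i|h_i|\le Kn$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) We have
$\log(1/\mu_{t,i}(a|\omega))\le\log K+K|t|+2\sum_{A\ni i}\sup|\Phi_A|$. Since
the logistic function is $\frac14$-Lipschitz, switching $\omega_i$ changes
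$\pi_j$ by at most $\sum_{A\ni i,j}\sup|\Phi_A|$. Summing these bounds gives
the two conditions.

(b) Here $\pi_j=g(H_j)$, where $g(u)=(1+e^{-2u})^{-1}$ and $H=Js+h$. Condition
(R2) follows from $\log(1/\mu_{t,j}(a|\omega))\le\log2+2|H_j|+|t|$ and
$\sum_j|H_j|\le2Kn$. By Taylor's formula,
\[
\pi_j(\omega^{i,1})-\pi_j(\omega^{i,0})=2g'(H_j(\omega))J_{ij}+O(J_{ij}^2).
\]
Put $v_j=2g'(H_j(\omega))\mathbf 1_B(j)$, so that $|v_j|\le1$. The sum in (R3)
is at most $\sum_i|(Jv)_i|+C\sum_{i,j}J_{ij}^2\le Kn+CK^2n$.
\end{proof}

Condition (R1) is usually obtained by grouping variables into blocks.

\emph{Gibbs fields.} Take a finite-spin model in a large cube, with any boundary
condition and with $\sup_z\sum_{A\ni z}|A|\sup|\Phi_A|<\infty$. Let $F$ be the
sum of the translates of an integer-valued function of finitely many spins.
Suppose that some finite modification of some configuration changes this sum
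by exactly one. Tile the cube by subcubes of a fixed size, large enough to hold
the modification together with all the terms it affects. Take the subcubes as
coordinates and the two patterns as $0$ and $1$, and put the leftover sites
into $\Omega_0$. Then (R1) holds and Lemma \ref{lem:ex}(a) applies.

\emph{Markov chains.} The same grouping applies to $F=\sum_jf(X_j)$, where $X$
is a finite Markov chain with positive initial and transition probabilities,
and the differences of the values of $f$ generate $\Z$. Analytic perturbation
of the Perron eigenvalue gives (R4) and the hypotheses of all three parts of
Theorem \ref{thm:pressure}. So \eqref{eq:pressure} is necessary and sufficient
in this case.

\emph{Unbounded i.i.d.\ summands.} After grouping, (R1)--(R4) hold for integer
summands of span one with all exponential moments. For $N$ summands,
$\psi_n(t)=\psi(t/\sqrt N)^N$ with a fixed function $\psi$. If $\alpha<\infty$
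and the divergence is finite for some $N$, then $\psi$ vanishes at infinity and
has an integrable power \cite[Proposition 4.3 and Corollary 5.4]{FL}. This gives
(T$_\alpha$), so Theorem \ref{thm:finite} includes the finite-order setting of
\cite{FL}.

\section{A reverse Newton inequality}\label{sec:newton}

With $i$ ranging over $1,\dots,n$, define the total switching rates
\[
U(\omega)=\sum_{i:\,\omega_i=0}\pi_i(\omega),\qquad
V(\omega)=\sum_{i:\,\omega_i=1}(1-\pi_i(\omega)).
\]

\begin{prop}\label{prop:newton}
Under \textup{(R1)} and \textup{(R3)}, for every $k\in\Z$,
\begin{equation}\label{eq:newton}
\sqrt{p_{k-1}p_{k+1}}\ \ge\
\E\Big[\frac{UV}{UV+(K+1)n}\,\mathbf 1_{\{F=k\}}\Big].
\end{equation}
\end{prop}

\begin{proof}
Write $W=UV+(K+1)n$. If $\omega_i=0$ and $\eta=\omega^{i,1}$, then
$\mu(\omega)\pi_i(\omega)=\mu(\eta)(1-\pi_i(\eta))$. Together with (R1), this
gives
\begin{equation}\label{eq:flow}
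p_{k+1}\ge\sum_{F(\eta)=k+1}\ \sum_{i:\,\eta_i=1}
\frac{\mu(\eta)(1-\pi_i(\eta))}{V(\eta)}
=\sum_{F(\omega)=k}\mu(\omega)\sum_{i:\,\omega_i=0}
\frac{\pi_i(\omega)}{V(\omega^{i,1})}.
\end{equation}
Fix $\omega$ and let $B=\{j\ge1:\omega_j=1\}$. When $\omega_i=0$,
\[
V(\omega^{i,1})=V(\omega)+1-\pi_i(\omega)
-\sum_{j\in B}\big(\pi_j(\omega^{i,1})-\pi_j(\omega^{i,0})\big).
\]
Hence $\sum_{i:\,\omega_i=0}\pi_i(\omega)V(\omega^{i,1})\le W(\omega)$ by (R3).
By the Cauchy--Schwarz inequality, the last inner sum in \eqref{eq:flow} is at
least $U^2/W$. The same argument applies with the letters $0$ and $1$
exchanged. Therefore
\[
p_{k+1}\ge\E\Big[\frac{U^2}{W}\mathbf 1_{\{F=k\}}\Big],\qquad
p_{k-1}\ge\E\Big[\frac{V^2}{W}\mathbf 1_{\{F=k\}}\Big].
\]
A second application of the Cauchy--Schwarz inequality gives \eqref{eq:newton}.
\end{proof}

Suppose, for example, that $\Omega=\{0,1\}^n$, $F=\sum_i\omega_i$ and
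$\varepsilon n\le k\le(1-\varepsilon)n$. Then (R2) forces $U,V\ge cn$ on
$\{F=k\}$, and \eqref{eq:newton} yields
\[
p_{k-1}p_{k+1}\ge(1-C/n)\,p_k^2 .
\]
This goes in the direction opposite to Newton's inequality for Bernoulli sums.
In general the rates are large only with high probability.

\begin{lem}\label{lem:rates}
Assume \textup{(R1)} and \textup{(R2)}. For each $T$ there is $c>0$ such that
$\mu_t(\min(U,V)<cn)\le8e^{-cn}$ whenever $|t|\le T$.
\end{lem}

\begin{proof}
By symmetry it is enough to treat $U$. Let $N$ be the number of $i\ge1$ with
$\omega_i=0$, and let $\kappa=e^{-2K_T}$. Counting pairs $(\omega,\omega^{i,0})$
in two ways gives
\begin{align*}
\sum_{N(\omega)=j}\mu_t(\omega)\sum_{i:\,\omega_i\ne0}\mu_{t,i}(0|\omega)
&=\sum_{N(\eta)=j+1}\mu_t(\eta)\sum_{i:\,\eta_i=0}\big(1-\mu_{t,i}(0|\eta)\big)\\
&\le(j+1)\,\mu_t(N=j+1).
\end{align*}
By (R2), at least $n/2$ indices satisfy $\mu_{t,i}(0|\omega)\ge\kappa$. For
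$j\le n/4$ the inner sum on the left is therefore at least $\kappa n/4$. It
follows that $\mu_t(N=j)\le\frac12\mu_t(N=j+1)$ whenever $j+1\le\kappa n/8$.
Iterating and summing,
\[
\mu_t(N<\kappa n/16)\le4\cdot2^{-\kappa n/16}.
\]
By (R2) again, all but at most $\kappa n/32$ indices satisfy
$\mu_{t,i}(1|\omega)\ge e^{-32K_T/\kappa}$. By (R1),
\[
\mu_{t,i}(1|\omega)\le\frac{e^t\pi_i}{1-\pi_i+e^t\pi_i}\le e^T\pi_i .
\]
So $N\ge\kappa n/16$ implies $U\ge(\kappa n/32)e^{-T-32K_T/\kappa}$.
\end{proof}

\begin{prop}\label{prop:smooth}
Assume \textup{(R1)--(R3)}. For each $T$, uniformly in $|t|\le T$ and $k\in\Z$,
\begin{equation}\label{eq:smooth}
\mu_t(F=k)\le\frac C{\sqrt n},\qquad
|\mu_t(F=k+1)-\mu_t(F=k)|\le\frac Cn.
\end{equation}
Moreover $\sigma^2\ge cn$.
\end{prop}

\begin{proof}
Put $u_k=\mu_t(F=k)$ and $M=\max_ku_k$. Multiply \eqref{eq:newton} by
$e^{tk}/\E e^{tF}$ and restrict the expectation to $\{\min(U,V)\ge cn\}$. By
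Lemma \ref{lem:rates},
\[
\tfrac12(u_{k-1}+u_{k+1})\ge\sqrt{u_{k-1}u_{k+1}}\ge(1-C/n)u_k-8e^{-cn}.
\]
Thus, for a suitable constant $C_1$ and all $k$,
\begin{equation}\label{eq:semi}
u_{k+1}-2u_k+u_{k-1}\ge-a,\qquad a=C_1(M/n+e^{-cn}).
\end{equation}
Choose $k_0$ with $u_{k_0}=M$. Since $u_{k_0}\ge u_{k_0-1}$, summing
\eqref{eq:semi} twice gives $u_{k_0+j}\ge M-aj^2$ for $j\ge0$. If
$j\le\sqrt{n/(2C_1)}$, this is at least $M/2-ne^{-cn}$. As $\sum_ku_k=1$, we
obtain $M\le Cn^{-1/2}$, and hence $a\le Cn^{-3/2}$.

Now let $s=u_{k+1}-u_k$ and $\ell=\lceil\sqrt n\,\rceil$. By \eqref{eq:semi},
\[
M\ge u_{k+\ell}\ge\ell s-a\ell^2,\qquad M\ge u_{k+1-\ell}\ge-\ell s-a\ell^2 .
\]
So $|s|\le M/\ell+a\ell\le C/n$.

Finally, take $t=0$. Chebyshev's inequality gives $3/4\le(4\sigma+1)M$, which
proves the bound on $\sigma$.
\end{proof}

From now on the sequence is regular, so that $cn\le\sigma^2\le Kn$.

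\begin{rmk}\label{rmk:T}
If $|F-m|\le Kn$, then $L_n(t)\le e^{Kn|t|/\sigma}$. Fix
$R\ge\sup_n4Kn/\sigma^2$. Then
\begin{equation}\label{eq:far}
\psi_n(t)\le e^{-t^2/4}\qquad\text{for }|t|>R\sigma,
\end{equation}
and (T$_\alpha$) follows for every $1<\alpha\le\infty$.
\end{rmk}

\begin{coro}\label{cor:llt}
If $S_n$ converges weakly to the standard Gaussian law, then
$\sup_k|\sigma p_k-\varphi(x_k)|\to0$.
\end{coro}

\begin{proof}
Fix $0<\delta<1$. By \eqref{eq:smooth}, the probability of
$x_k\le S_n<x_k+\delta$ is $\delta\sigma p_k+O(\delta^2+1/\sigma)$. The
distribution functions converge uniformly, so this probability is also
$\delta\varphi(x_k)+O(\delta^2)+o(1)$, uniformly in $k$. Divide by $\delta$, let
$n\to\infty$, and then let $\delta\to0$.
\end{proof}

\part{CLT in R\'enyi divergence of finite order}

\section{Tail estimates}\label{sec:tail}

In this section $1<\alpha\le\infty$. Define a step function by
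\[
f_n(x)=\sigma p_ke^{x_k^2/(2\beta)}\qquad\text{for }x_k\le x<x_{k+1}.
\]
Directly from the definitions,
\begin{equation}\label{eq:Df}
D_\alpha=\beta\log\|f_n\|_\alpha+\tfrac12\log(2\pi)+\log Q.
\end{equation}

\begin{prop}\label{prop:compare}
Let $\widetilde\psi_n=\psi_n\cdot(1+\sigma\mathbf 1_{\{|t|>R\sigma\}})$ and
$g(x)=e^{-x^2/(4\beta)}$. For all $x\in\R$,
\begin{equation}\label{eq:compare}
f_n(x)\le C\widetilde\psi_n(x/\beta),\qquad \psi_n(x/\beta)\le C(f_n*g)(x).
\end{equation}
\end{prop}

\begin{proof}
Since $p_k=\mu_{t/\sigma}(F=k)L_n(t)e^{-tx_k}$, completing the square gives
\begin{equation}\label{eq:tilt}
f_n(x_k)=\sigma\mu_{t/\sigma}(F=k)\,\psi_n(t)\,e^{(x_k-\beta t)^2/(2\beta)}.
\end{equation}
Take $t=x/\beta$ with $x_k\le x<x_{k+1}$, so that the exponential is bounded.
The factor $\sigma\mu_{t/\sigma}(F=k)$ is always at most $\sigma$. By
\eqref{eq:smooth} it is at most $C$ when $|t|\le R\sigma$. This proves the
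first inequality.

Next, solve \eqref{eq:tilt} for $\mu_{t/\sigma}(F=k)$ and sum over $k$. We get
\[
\psi_n(x/\beta)=\frac1\sigma\sum_kf_n(x_k)e^{-(x_k-x)^2/(2\beta)}.
\]
For $x_k\le y<x_{k+1}$ we have $(y-x)^2\le2(x_k-x)^2+2$, so the exponential is
at most $Cg(x-y)$. This proves the second inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:finite}}

Condition (T$_\alpha$) says that $\|\widetilde\psi_n-\psi_n\|_\alpha\to0$. Also
$\|\psi_n\|_\alpha\ge c$, because $L_n\ge1$. Hence \eqref{eq:compare} and
Young's inequality give
\[
c\|\psi_n\|_\alpha\le\|f_n\|_\alpha\le C\|\psi_n\|_\alpha,
\]
and part (1) follows from \eqref{eq:Df}.

Now let $\alpha<\infty$, and put $f_*(x)=\varphi(x)e^{x^2/(2\beta)}$ and
$\psi_*(t)=e^{-(\beta-1)t^2/2}$. Condition \eqref{eq:crit} means that
$\psi_n\to\psi_*$ in $L^\alpha$. Since $(2\pi)^{(\alpha-1)/2}f_*^\alpha=\varphi$,
formula \eqref{eq:Df} shows that $D_\alpha\to0$ if and only if
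$\|f_n\|_\alpha\to\|f_*\|_\alpha$.

\subsection{Sufficiency}
\begin{proof}
Assume \eqref{eq:crit}. Every subsequence has a further subsequence along which
$L_n(t)\to e^{t^2/2}$ for almost every $t$, and hence for every $t$ by
convexity. Thus $S_n$ converges weakly to the standard Gaussian law. By
Corollary \ref{cor:llt}, $f_n\to f_*$ pointwise. The majorants
$C\widetilde\psi_n(\cdot/\beta)$ in \eqref{eq:compare} converge in $L^\alpha$.
By dominated convergence, $f_n\to f_*$ in $L^\alpha$.
\end{proof}

\subsection{Necessity}
\begin{proof}
Assume $D_\alpha\to0$. Then the relative entropy tends to zero, and Pinsker's
inequality gives the weak CLT. By Corollary \ref{cor:llt}, $f_n\to f_*$
pointwise. The norms converge as well, so $f_n\to f_*$ in $L^\alpha$.
Consequently $f_n*g$ converges in $L^\alpha$, and it is uniformly bounded by
H\"older's inequality.

By \eqref{eq:compare}, $L_n(2t)$ is bounded in $n$ for each $t$. The variables
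$e^{tS_n}$ are therefore uniformly integrable, and $\psi_n\to\psi_*$ pointwise.
Dominated convergence, with the second majorant in \eqref{eq:compare}, gives
\eqref{eq:crit}.
\end{proof}

\section{Proof of Theorem \ref{thm:pressure} and Corollary \ref{cor:models}(2)}

\begin{proof}[Proof of Theorem \ref{thm:pressure}]
Let $R$ be as in \eqref{eq:far}. Pointwise convergence of finite convex
functions is locally uniform. Hence
\begin{equation}\label{eq:ld}
\tfrac1n\log\psi_n(\sigma u)\to\Lambda(u)-\beta\chi u^2/2
\quad\text{locally uniformly in }u.
\end{equation}
The limit is continuous and vanishes at $0$. By \eqref{eq:far} it is negative
for $|u|>R$.

(1) By \eqref{eq:ld}, \eqref{eq:far} and Laplace's method,
$\frac1n\log\|\psi_n\|_\alpha$ tends to the maximum of this limit. Now apply
Theorem \ref{thm:finite}(1).

(2) The function $G(z)=\log\E e^{z(F-m)}$, with $G(0)=0$, is analytic for
$|z|<\delta$ and satisfies $\operatorname{Re}G\le K\delta n$ there. The
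Borel--Carath\'eodory inequality gives $|G|\le Cn$ for $|z|\le\delta/2$. By
Cauchy's estimates,
\[
\log L_n(t)=t^2/2+O(|t|^3/\sigma)\qquad\text{for }|t|\le\delta\sigma/4 .
\]
So $\psi_n\to\psi_*$ pointwise. Moreover, for a small fixed $\eta>0$ we have
$\psi_n(t)\le e^{-(\beta-1)t^2/4}$ when $|t|\le\eta\sigma$. For
$\eta\sigma\le|t|\le R\sigma$, conditions \eqref{eq:pressure} and \eqref{eq:ld}
give $\psi_n(t)\le e^{-cn}$. With \eqref{eq:far}, these bounds prove
\eqref{eq:crit}.

(3) Suppose that \eqref{eq:pressure} fails at some $u\ne0$. The hypotheses then
give $\psi_n(\sigma u)\ge c$. Convexity of $\log L_n$ implies
$\psi_n(t+s)\psi_n(t-s)\ge\psi_n(t)^2e^{-\beta s^2}$. Hence the integral of
$\psi_n^\alpha$ over $[\sigma u-1,\sigma u+1]$ is bounded below. These
intervals escape to infinity, so \eqref{eq:crit} fails.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:models}(2)]
In this proof $\langle\cdot\rangle$ is the Gibbs average and $\mathbf E$ is the
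average over the disorder. Let $M=n^{-1/2}\sum_is_i$, and let
$O=n^{-1}\sum_is_is_i'$ be the overlap of two independent samples from $\mu$.
We use two known facts: $\|J\|_{\rm op}\le3$ with probability tending to one,
and $\mathbf E\langle O^2\rangle\to0$ for $b<1$ \cite{ALR}.

The law of $J$ is invariant under
$J_{ij}\mapsto\varepsilon_i\varepsilon_jJ_{ij}$ for any signs $\varepsilon_i$.
Averaging over the signs shows that, under $\mathbf E\langle\cdot\rangle$, the
variable $M$ is a normalized sum of independent symmetric signs. It also gives
\[
\mathbf E\big[\langle e^{tM}\rangle^2\big]
=\mathbf E\Big\langle\prod_i\cosh\frac{t(s_i+s_i')}{\sqrt n}\Big\rangle
\le\mathbf E\langle e^{t^2(1+O)}\rangle\to e^{t^2}.
\]
Since $\mathbf E\langle e^{tM}\rangle\to e^{t^2/2}$, we conclude that
$\langle e^{tM}\rangle\to e^{t^2/2}$ in probability. So the Gibbs law of $M$
converges weakly, in probability, to the standard Gaussian law.

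For every $0<\gamma<1/2$ we have
$\mathbf E\langle e^{\gamma M^2}\rangle\le(1-2\gamma)^{-1/2}$. By truncation it
follows that $\langle M^2\rangle\to1$ and
$\langle e^{\gamma M^2}\rangle\to(1-2\gamma)^{-1/2}$ in probability.

Fix $\gamma\in(1/(2\beta),1/2)$. Every subsequence has a further subsequence
along which, almost surely, these limits hold and eventually
$\|J\|_{\rm op}\le3$. Along it the systems are regular by Lemma
\ref{lem:ex}(b). Since $S_n=M/\langle M^2\rangle^{1/2}$,
\[
L_n(t)\le\langle e^{\gamma M^2}\rangle
\exp\big(t^2/(4\gamma\langle M^2\rangle)\big).
\]
As $1/(4\gamma)<\beta/2$, dominated convergence gives \eqref{eq:crit}.
\end{proof}

\part{CLT in R\'enyi divergence of infinite order}

\section{Limits of the probability ratio}

From now on $\beta=1$, so that $\psi_n=e^{-A_n}$. Consider the finite measures
\begin{equation}\label{eq:nu}
\nu_{n,t}=\sum_kp_ke^{tx_k-t^2/2}\,\delta_{x_k-t}
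=\frac1\sigma\sum_kr_k\varphi(x_k-t)\,\delta_{x_k-t}.
\end{equation}
The expression in (P$_d$) is $\int P^2d\nu_{n,t}$. Moreover,
\begin{equation}\label{eq:gen}
\psi_n(t+s)=\int e^{sy-s^2/2}\,\nu_{n,t}(dy),\qquad
\psi_n^{(j)}(t)=\int H_j\,d\nu_{n,t},
\end{equation}
where $H_j$ is the monic Hermite polynomial of degree $j$.

\begin{lem}\label{lem:profile}
Assume \textup{(T$_\infty$)} and \textup{(SG)}, and suppose that
$D_\infty\not\to0$. Then there are a subsequence, real numbers $t_n$, and a
bounded continuous function $r\ge0$ with $r(0)>1$, such that
\begin{equation}\label{eq:profile}
\int g\,d\nu_{n,t_n}\to\int g\,r\varphi
\end{equation}
for every continuous $g$ of at most exponential growth.
\end{lem}

\begin{proof}
By (SG) and (T$_\infty$), the functions $\widetilde\psi_n$ are uniformly
bounded. Hence $r_k=\sqrt{2\pi}f_n(x_k)\le C$ by \eqref{eq:compare}. Since
$Q\to1$, along a subsequence there are integers $k_n$ such that $r_{k_n}$ has a
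limit greater than one. Put $t_n=x_{k_n}$. By \eqref{eq:tilt},
$r_{k_n}\le\sqrt{2\pi}\,\sigma\psi_n(t_n)$. So (T$_\infty$) forces
$|t_n|\le R\sigma$ for large $n$.

Let $w_n$ be the piecewise linear function with
\[
w_n(x_k-t_n)=r_k\varphi(x_k-t_n)=\psi_n(t_n)\,\sigma\mu_{t_n/\sigma}(F=k).
\]
By \eqref{eq:smooth}, the $w_n$ are uniformly bounded and uniformly Lipschitz.
A subsequence therefore converges locally uniformly to a continuous function
$w$ with $0\le w\le C\varphi$. Set $r=w/\varphi$; then $r(0)=\lim r_{k_n}>1$.
Convergence of Riemann sums gives \eqref{eq:profile} for compactly supported
$g$. The bound $r_k\le C$ in \eqref{eq:nu} gives uniform Gaussian tails, and
the general case follows.
\end{proof}

\section{Proof of Theorem \ref{thm:inf}}

\subsection{Sufficiency}
\begin{proof}
Condition (P$_0$) is the same as (SG). So under either set of hypotheses, if
$D_\infty\not\to0$, we may take $t_n$ and $r$ from Lemma \ref{lem:profile}. We
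show that $r\le1$, which contradicts $r(0)>1$.

Assume (P$_d$) for all $d$. By \eqref{eq:profile}, $\int P^2(1-r)\varphi\ge0$
for every polynomial $P$. Polynomials are dense in $L^2(\varphi\,dx)$ and $r$
is bounded, so we may replace $P$ by the indicator of $\{r>1\}$. Hence $r\le1$
almost everywhere, and everywhere by continuity.

Assume instead (SG) and (C$_1$). By \eqref{eq:gen} and \eqref{eq:profile}, for
each $s$ we have $\psi_n(t_n+s)\to(r*\varphi)(s)>0$, and the derivatives in $s$
converge too. The function $-\log(r*\varphi)$ is nonnegative by (SG) and
concave by (C$_1$). It is therefore constant, so $r*\varphi$ equals a constant
$a\le1$. Then $r\varphi$ and $a\varphi$ have the same Laplace transform, and
$r=a$.
\end{proof}

\subsection{Necessity}
\begin{proof}
If $D_\infty\to0$, then $\sup_kr_k\to1$. By \eqref{eq:nu} and
\eqref{eq:riemann},
\[
\sup_t\int P^2d\nu_{n,t}\le(1+o(1))\Big(\int P^2\varphi+O(1/\sigma)\Big).
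\]
This proves every (P$_d$), and in particular (SG).

It remains to deduce (C$_0$), which we do from (P$_2$) alone. Let
$A_n(t_n)\to0$ and $m_j=\int y^j\,d\nu_{n,t_n}$, so that $m_0\to1$. Test with
$1+\lambda y$ and $1-\lambda y^2$, and discard the nonnegative terms in
$\lambda^2$ on the left. This gives
\[
2\lambda m_1\le\lambda^2+o(1),\qquad
-2\lambda m_2\le-2\lambda+3\lambda^2+o(1).
\]
Taking small $\lambda$ of either sign, we get $m_1\to0$ and $m_2\to1$. Hence
$A_n''(t_n)=1-m_2/m_0+(m_1/m_0)^2\to0$.
\end{proof}

\section{Proof of Theorem \ref{thm:LY} and Corollary \ref{cor:models}(1)}

\begin{proof}[Proof of Theorem \ref{thm:LY}]
The function $L_n$ is entire of exponential type, with $L_n(0)=1$ and
$L_n'(0)=0$. Its zeros come in conjugate pairs on the imaginary axis. By
Hadamard's theorem,
\[
L_n(z)=\prod_j(1+a_jz^2),\qquad a_j>0 .
\]
Comparing Taylor coefficients gives $\sum_ja_j=1/2$ and
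$12\sum_ja_j^2=3-\E S_n^4=:\kappa_n$. With $v_j=a_jt^2$,
\[
A_n(t)=\sum_j\big(v_j-\log(1+v_j)\big)
\ge\frac12\sum_j\Big(\frac{v_j}{1+v_j}\Big)^2 .
\]
In particular $A_n\ge0$, so (SG) holds. By the Cauchy--Schwarz inequality,
\[
A_n''(t)=\sum_j2a_j\frac{3v_j+v_j^2}{(1+v_j)^2}
\le6\sum_ja_j\frac{v_j}{1+v_j}\le\sqrt{6\kappa_nA_n(t)} .
\]
Thus (b) implies (C$_1$), and (c) follows from Theorem \ref{thm:inf}(2) and
Remark \ref{rmk:T}. Clearly (c) implies (a). Finally, the bound
$L_n(t)\le e^{t^2/2}$ makes $S_n^4$ uniformly integrable, so (a) implies (b).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:models}(1)]
The variance of $\sum_is_i$ is at most $Kn$ by assumption, and at least $n$ by
Griffiths' inequality. The sequence is regular by Lemma \ref{lem:ex}(a). The
zeros of $\E e^{zF}$ are purely imaginary by the Lee--Yang theorem \cite{LY}.
Aizenman's tree diagram bound \cite{Aiz} states that the joint cumulant of
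$s_i,s_j,s_k,s_l$ is at most
\[
2\sum_u\E[s_is_u]\,\E[s_js_u]\,\E[s_ks_u]\,\E[s_ls_u]
\]
in absolute value. Summing over $i,j,k,l$ gives $|\E S_n^4-3|\le2K^4/n$, and
Theorem \ref{thm:LY} applies.

For a translation-invariant ferromagnet with summable couplings, the
infinite-volume susceptibility is finite at every temperature above the critical
one \cite{ABF}. By Griffiths' inequality it bounds $\max_i\sum_j\E s_is_j$ in
any finite volume with free boundary conditions.
\end{proof}

\section{Proof of Theorem \ref{thm:obs}}

\subsection{Construction of the distribution}
Let $\theta$ be smooth and supported in $[-1,1]$, with $0\le\theta\le1$ and
$\theta(0)=1$. All norms on the polynomials of degree at most $d$ are
equivalent. So there is $\varepsilon>0$ such that, for all such $P$ and both
choices of sign,
\begin{equation}\label{eq:norms}
\varepsilon\int P(z)^2\theta(z)\varphi(z)\,dz
\le\frac12\int P(z)^2\theta(z\pm3)\varphi(z)\,dz .
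\end{equation}
Define
\[
\rho(z)=1+\varepsilon\theta(z)-\tfrac12\theta(z-3)-\tfrac12\theta(z+3).
\]
Then $\frac12\le\rho\le1+\varepsilon=\rho(0)$. We claim that
\begin{equation}\label{eq:hidden}
\int P(y)^2\rho(y+s)\varphi(y)\,dy\le\int P^2\varphi
\qquad\text{for }s\in\R,\ \deg P\le d.
\end{equation}
Indeed, the left side minus the right side equals
\[
e^{-s^2/2}\int P(z-s)^2(\rho(z)-1)e^{sz}\varphi(z)\,dz .
\]
We have $e^{sz}\le e^{|s|}$ on $[-1,1]$, and $e^{sz}\ge e^{|s|}$ on one of the
intervals $[2,4]$ and $[-4,-2]$. So \eqref{eq:norms}, applied to $P(\cdot-s)$,
proves the claim.

Let $\tau=\log n$, $y_k=(2k-n)/\sqrt n$ and $F=\sum_i\omega_i$. On $\{0,1\}^n$
take
\[
\mu(\omega)\propto\rho(y_{F(\omega)}-\tau).
\]
The sequence $\log\rho(y_k-\tau)$ has first differences $O(n^{-1/2})$ and second
differences $O(1/n)$. This gives (R2) and (R3), and (R1) is clear. By
Hoeffding's inequality, the weight differs from one only on an event of uniform
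measure at most $e^{-(\tau-4)^2/2}=O(n^{-10})$. Hence the average weight is
$1+O(n^{-10})$, and
\[
m=n/2+O(n^{-9}),\qquad \sigma^2=n/4+O(n^{-8}).
\]
In particular (R4) holds, and $x_k-y_k=O(n^{-8})$ for $0\le k\le n$.

\subsection{The divergences}
\begin{proof}[Proof of Theorem \ref{thm:obs}]
Let $r_k^0$ be the ratio $r_k$ for the uniform measure. The preceding estimates
give, uniformly in $k$,
\[
r_k=(1+o(1))\,r_k^0\,\rho(x_k-\tau).
\]
Corollary \ref{cor:models}(1) with $J=0$ shows that $\sup_kr_k^0\to1$. By the de
Moivre--Laplace theorem, $r_k^0\to1$ uniformly for $|y_k|\le2\log n$. Therefore
\[
D_\infty\to\log(1+\varepsilon)>0 .
\]
The ratios $r_k$ are bounded, and they tend to one uniformly for bounded $x_k$.
So $\sum_kr_k^\alpha q_k\to1$, and $D_\alpha\to0$ for every finite $\alpha$.
Finally, \eqref{eq:nu} and \eqref{eq:riemann} give, uniformly in $t$,
\[
\int P^2d\nu_{n,t}\le\int P(y)^2\rho(y+t-\tau)\varphi(y)\,dy+o(1).
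\]
Together with \eqref{eq:hidden}, this proves (P$_d$).
\end{proof}

Taking $d=2$ shows that (SG) and (C$_0$) together do not imply $D_\infty\to0$,
even for exchangeable binary spins.

\end{document}
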